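\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Conjugacy of abelian state-closed groups]{Conjugacy classes of abelian
state-closed groups of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 20E18; Secondary 05A15, 22E35}
\keywords{Automorphisms of trees, state-closed groups, self-similar groups,
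abelian groups, $p$-adic lattices, Dyck paths.}

\begin{abstract}
Let $A$ be an abelian state-closed group of automorphisms of the $m$-ary tree
and let $A^{\ast}$ be its diagonal-topological closure. For $A$ transitive,
Brunner and Sidki proved that $A^{\ast}$ is a finitely presented
$\Z_m[[x]]$-module, and they found its conjugacy class when $m$ is prime. We
remove transitivity from the first result and treat the conjugacy problem for
transitive groups of every degree. We show that the class of $A^{\ast}$ is
determined by finitely many data, and we give an exact formula, in terms of
Dyck paths, for the number of torsion-free classes of each degree and rank.
Isomorphism implies conjugacy precisely when $m$ is square-free, and it leaves
finitely many possibilities precisely when $m$ is cube-free.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{A}_m$ be the automorphism group of the one-rooted tree of finite
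words in $Y=\{1,\dots,m\}$, $m\geq2$. A subgroup $A$ is \textit{state-closed}
(or \textit{self-similar}) \textit{of degree} $m$ provided it contains the
states of all its elements. It is \textit{transitive} provided the permutation
group $P(A)$ which it induces on $Y$ is transitive.

Free abelian state-closed groups of finite rank and degree $2$ were described
in \cite{NS}. Brunner and Sidki \cite{BS} studied a general abelian transitive
state-closed group $A$ by closing it under the diagonal map
$x:\alpha\mapsto(\alpha,\dots,\alpha)$ and then topologically. They proved that
the resulting group $A^{\ast}$ is a finitely presented $\Z_m[[x]]$-module, and a
finitely generated pro-$m$ group if it is torsion-free. For $m=p$ prime they
showed that there is one conjugacy class of torsion-free groups $A^{\ast}$ of
each rank, and one further class, isomorphic to $\F_p[[x]]$. Their question on
free abelian groups of infinite rank was answered in \cite{BaS}.

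Dantas, Santos and Sidki \cite{DSS} defined $A^{\ast}$ when $P(A)$ has $s$
orbits, replacing $x$ by partial diagonal maps $x_1,\dots,x_s$. They proved
that $A^{\ast}$ is finitely generated with respect to these maps and the
topology, and that a torsion group $A$ has finite exponent. In Section 3 we
supply the relations and the best bound on the exponent.

\begin{theorem}\label{A}
Let $A$ be a nontrivial abelian state-closed group whose orbits on $Y$ have
lengths $m_1,\dots,m_s$. Let $\bar m=m_1\cdots m_s$ and let
$\Lambda=\Z_{\bar m}\langle\!\langle x_1,\dots,x_s\rangle\!\rangle$ be the ring
of power series in non-commuting variables. Then,
(1) there is an exact sequence of $\Lambda$-modules
$0\to\Lambda^g\to\Lambda^g\to A^{\ast}\to0$, where $g$ is the minimal number of
generators of $P(A^{\ast})$;
(2) the exponent of $\tor(A^{\ast})$ divides $\bar m$, this bound is attained
for all $m_1,\dots,m_s$, and $A$ splits over $\tor(A)$;
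(3) if $s=1$ then $A^{\ast}/\tor(A^{\ast})\cong\prod_{p\mid m}\Z_p^{d_p}$ with
all $d_p$ finite.
\end{theorem}

Item (3) also follows from the classification of abelian contraction groups by
Gl\"ockner and Willis \cite{GW}. Item (2) corrects Theorem 2 of \cite{BS} (we
use the numbering of the arXiv version), where the exponent of $P(A)$ is given
as a bound; see Example \ref{counter}.

Our main subject is conjugacy in $\mathcal{A}_m$. By a \textit{closure} we mean
a group $A^{\ast}$ with $A$ abelian, transitive and state-closed. The
classification in \cite{GW} describes $A^{\ast}[1/x]$ together with the operator
$x$. Conjugacy is a different relation, which remembers the subgroups
$x^nA^{\ast}$ and forgets $x$ itself. We know of no earlier solution of the
conjugacy problem for closures of composite degree.

A $(k,d)$-\textit{Dyck path} goes from $(0,0)$ to $(d,k)$ by unit steps east
and north, and never rises above the segment joining these points. Its
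\textit{area} is the number of unit squares between it and the horizontal axis.
Let $C_{k,d}(q)=\sum q^{\area(\pi)}$, summed over these paths, and define
\begin{equation}\label{poly}
c_{k,d}(q)=\sum q^{\sum_{i<j}k_jd_i}\prod_{1\leq i\leq r}C_{k_i,d_i}(q),
\end{equation}
summed over all sequences $(k_1,d_1),\dots,(k_r,d_r)$, $r\geq1$, of pairs of
positive integers with sum $(k,d)$ and $k_1/d_1>\dots>k_r/d_r$. Our principal
result, proved in Section 4, is

\begin{theorem}\label{B}
Let $m=\prod p^{k_p}$ and let $d_p\geq1$ be given for each prime $p\mid m$. The
closures of degree $m$ which are isomorphic to $\prod\Z_p^{d_p}$ form exactly
\[
\prod_{p\mid m}c_{k_p,d_p}(p)
\]
conjugacy classes in $\mathcal{A}_m$.
\end{theorem}

Every torsion-free closure is covered by this theorem. As $c_{1,d}=1$, the case
of prime $m$ is the uniqueness theorem of \cite{BS}. The next cases are
$c_{2,2}=1+q$, $c_{2,3}=1+2q$ and $c_{2,4}=1+2q+q^2$. For the proof, we identify
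a conjugacy class with a set of $p$-adic matrices and show that the Haar measure
of this set depends only on the valuations of the eigenvalues.

We admit torsion in Section 5. Two groups are \textit{conjugate on level} $n$
provided they induce conjugate groups on the tree truncated at level $n$. For
$l\mid m$, let $t_A(l)$ be the order of the group induced on $Y$ by
$\{\alpha\in A^{\ast}\mid\alpha^l=e\}$.

\begin{theorem}\label{C}
Let $A^{\ast}$ be a closure of degree $m$.
(1) There exists $N$ such that a closure $B^{\ast}$ of degree $m$ is conjugate
to $A^{\ast}$ if and only if $t_B=t_A$ and the two are conjugate on level $N$.
In particular, each degree has only countably many conjugacy classes of
closures.
(2) The condition $t_B=t_A$ can be omitted for some $N$ if and only if
$A^{\ast}$ is torsion-free. In that case $N=d^2+1$ suffices, where
$d=\max d_p$.
\end{theorem}

The quadratic order of $N$ cannot be lowered (Example \ref{level}). Without
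transitivity, countability fails already in degree $3$ (Example
\ref{continuum}).

Finally, in Section 6, we determine how far the simple picture of prime degree
extends.

\begin{theorem}\label{D}
(1) Isomorphic closures of degree $m$ are always conjugate if and only if $m$ is
square-free.
(2) Every isomorphism class of closures of degree $m$ consists of finitely many
conjugacy classes if and only if $m$ is cube-free.
(3) To each pair of $n\times n$ matrices over $\F_p$ one can assign a
torsion-free closure of degree $p^{12n}$, so that two pairs are simultaneously
similar if and only if their closures are conjugate.
\end{theorem}

We do not give a list of representatives valid in all degrees. By item (3), such
a list would have to solve the standard wild problem of linear algebra. For
groups with torsion we list the classes only in cube-free degree, and our proof
of Theorem \ref{C}(1) gives no explicit value of $N$.

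\section{Preliminaries}

We write $\alpha=(\alpha_1,\dots,\alpha_m)\sigma(\alpha)$ for an element of
$\mathcal{A}_m$, and $\Stab_G(n)$ for the stabilizer in $G$ of the $n$-th level.
Abelian groups will usually be written additively.

Let $A$ be abelian and state-closed, with orbits $Y_1,\dots,Y_s$ on $Y$. Let
$x_i\alpha$ be the automorphism which is trivial on $Y$, has state $\alpha$ at
the letters of $Y_i$, and has trivial state at the other letters. Each
$\alpha\in A$ is a product of $s$ factors, the $i$-th of which moves only words
beginning in $Y_i$. The group $A^{\ast}$ is the smallest closed group which
contains all these factors and is invariant under $x_1,\dots,x_s$. By
\cite[Theorem A]{DSS}, it is abelian and state-closed, with the same orbits on
$Y$. For $s=1$ it is the group of \cite{BS}.

Put $M=A^{\ast}$. The group $P(M)$ is the direct product of regular groups on
the $Y_i$, so it has order $\bar m$. An element of $\Stab_M(1)$ commutes with
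$M$ and has its states in $M$; hence its states are constant along each $Y_i$.
Thus $\Stab_M(1)=\bigoplus x_iM$ and, by induction,
\begin{equation}\label{stab}
\Stab_M(n)=\bigoplus_{|w|=n}wM,
\end{equation}
where $w$ runs over the words of length $n$ in $x_1,\dots,x_s$.

\subsection{Modules of degree $m$}

A \textit{module of degree} $m$ is a profinite abelian group $M$ with a
continuous injective endomorphism $x$ such that $[M:xM]=m$ and
$\bigcap x^nM=0$. A \textit{filtered isomorphism} $M\to M'$ is a group
isomorphism which maps $x^nM$ onto $x^nM'$ for all $n$. It is continuous, but
need not commute with $x$. We use the same term for the quotients $M/x^nM$.

\begin{lemma}\label{dict}
Every closure of degree $m$ is a module of degree $m$, and every such module
arises from a closure. Two closures $M,M'$ are conjugate if and only if they are
filtered isomorphic. They are conjugate on level $n$ if and only if $M/x^nM$ and
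$M'/x^nM'$ are filtered isomorphic.
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{stab}). Conversely, given a module $M$,
choose a transversal $\{b_y\mid y\in Y\}$ of $xM$. Identify the word
$y_0\dots y_{n-1}$ with the coset $\sum x^ib_{y_i}+x^nM$, and let $M$ act by
translation. If $a+b_y=b_{y'}+xa_y$, then the state of $a$ at $y$ is $a_y$, and
$xa$ acts as $(a,\dots,a)$. So the image of $M$ is transitive, state-closed and
equal to its closure.

In a closure $M$, the subgroup $x^nM$ is transitive on the children of each
vertex of level $n$. So $M/x^nM$ is regular on level $n$, and the choice of a
ray identifies the tree, equivariantly, with the tree of cosets of the subgroups
$x^nM$. A filtered isomorphism induces an isomorphism of the coset trees, which
conjugates one action to the other. Conversely, conjugation preserves level
stabilizers. The same argument applies to the truncated tree.
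\end{proof}

As $\mathcal{A}_m$ is compact, closed groups which are conjugate on every level
are conjugate. A module of degree $\prod p^{k_p}$ is the product of its Sylow
subgroups, which are modules of degree $p^{k_p}$, and filtered isomorphisms
respect this product. \textit{Thus Theorems \ref{B}, \ref{C} and \ref{D} reduce
to the case $m=p^k$.} In that case we put $R=\Z_p[[x]]$.

A torsion-free module of finite rank $d$ over $\Z_p$ satisfies
$x^dM\subseteq pM$, since $x$ is nilpotent on $M/pM$.

\begin{lemma}\label{rank}
Let $M,M'$ be modules of $p$-power degree. If $M'/pM'$ is finite then $M'$ is
torsion-free. If $M\cong\Z_p^d$ and $M/x^{d+1}M$ is filtered isomorphic to
$M'/x^{d+1}M'$, then $M'\cong\Z_p^d$.
\end{lemma}

\begin{proof}
If $M'/pM'$ is finite then $M'$ is finitely generated over $\Z_p$. Its torsion
subgroup is finite and is permuted by $x$, so it lies in $\bigcap x^nM'=0$.

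In the second case we have $x^dM'\subseteq pM'+x^{d+1}M'$. On iterating and
using that $pM'$ is closed, we get $x^dM'\subseteq pM'$. Hence
$M'/pM'\cong M/pM$.
\end{proof}

\subsection{Perturbing a matrix}

The following lemma is in the spirit of the theory of tidy subgroups
\cite{W1,Mo}. For the relation of that theory to groups acting on rooted trees,
see \cite{W2}.

\begin{lemma}\label{perturb}
Let $U$ be a compact open subgroup of $G=\GL_d(\Q_p)$ and let $x\in G$. Define
\[
U_n=\bigcap_{0\leq i\leq n}x^iUx^{-i},\qquad\iota_n=[U_{n-1}:U_n].
\]
Then $\iota_1\geq\iota_2\geq\dots$. If $\iota_n=\iota_N$ for all $n\geq N$, then
for each $y\in xU_{N-1}$ there exists $g\in U$ such that $y^nU=gx^nU$ for all
$n\geq0$.
\end{lemma}

\begin{proof}
Let $v_i=x^iU\in G/U$. Then $U_n$ is the pointwise stabilizer of
$v_0,\dots,v_n$, and $xU_{n-1}$ is the set of elements which map $v_i$ to
$v_{i+1}$ for all $0\leq i<n$. We have
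\[
U_nv_{n+1}\subseteq xU_{n-1}x^{-1}v_{n+1}=xU_{n-1}v_n,
\]
and the two sides have $\iota_{n+1}$ and $\iota_n$ elements. This proves the
first assertion, and shows that the two sides are equal for $n\geq N$.

Let $n\geq N$ and $z\in xU_{n-1}$. Then $zv_n=hv_{n+1}$ for some $h\in U_n$, and
so $h^{-1}zh\in xU_n$. By induction, the closed sets
$\{g\in U\mid g^{-1}yg\in xU_n\}$ are all non-empty. They are nested, and any
$g$ in their intersection satisfies $g^{-1}y^ngv_0=v_n$ for all $n$.
\end{proof}

\section{A presentation for $A^{\ast}$}

\begin{proof}[Proof of Theorem \ref{A}]
(1) Let $M=A^{\ast}$, $M_n=\Stab_M(n)$ and $P=M/M_1$. By (\ref{stab}),
\[
M_n/M_{n+1}=\bigoplus_{|w|=n}wP.
\]
So $M$ is a pro-$\bar m$ group and a left $\Lambda$-module. Write
$P=\bigoplus_{1\leq j\leq g}\Z/o_j\Z$ and lift the generators to
$\beta_1,\dots,\beta_g\in M$. By successive approximation, each element of $M$
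is a sum $\sum c_{w,j}w\beta_j$ with integers $0\leq c_{w,j}<o_j$. In particular
$o_j\beta_j=\sum_lq_{jl}\beta_l$, where the $q_{jl}\in\Lambda$ have zero constant
term. Let $D=\mathrm{diag}(o_1,\dots,o_g)$ and $\Phi=D-(q_{jl})$. Right
multiplication by $\Phi$ gives a complex
\[
0\to\Lambda^g\xrightarrow{\ \Phi\ }\Lambda^g\to M\to0.
\]
Filter $\Lambda$ by word length and $M$ by the $M_n$. The associated graded
complex is a direct sum, over all words $w$, of copies of the exact sequence
\[
0\to\Z_{\bar m}^g\xrightarrow{\ D\ }\Z_{\bar m}^g\to P\to0.
\]
The filtrations are complete and separated, so the complex itself is exact.

(2) Fix a prime $p$, let $T_j=M[p^j]$ be the kernel of multiplication by $p^j$,
and let $P_j$ be the image of $T_j$ in $P$. By (\ref{stab}),
$T_j\cap M_1=\bigoplus x_iT_j$. If $P_j=P_{j+1}$ then
$T_{j+1}=T_j+\sum x_iT_{j+1}$. Hence $T_{j+1}\subseteq T_j+M_n$ for all $n$, and
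so $T_{j+1}=T_j$. Therefore the chain $0=P_0\leq P_1\leq\dots$ increases
strictly for as long as the chain of the $T_j$ does. Since $|P|=\bar m$, the
exponent of $\tor(M)$ divides $\bar m$. Now $\tor(A)$ is a bounded pure subgroup
of $A$, and so it is a direct summand \cite[4.3.8]{Ro}.

To attain the bound, put $\alpha_0=e$. Let $\alpha_i$ induce an $m_i$-cycle on
$Y_i$ and fix the other letters, with state $\alpha_{i-1}$ at one letter of $Y_i$
and trivial states elsewhere. The $\alpha_i$ have disjoint supports, so they
generate an abelian state-closed group. As $\alpha_i^{m_i}=x_i\alpha_{i-1}$, the
order of $\alpha_s$ is $\bar m$.

(3) We may suppose $m=p^k$. By (2) the torsion subgroup is closed; let
$L=M/\tor(M)$. The series $\det\Phi$ annihilates $M$ and has constant term $m$.
Write it as $p^af$ with $f\notin pR$. Then $fL=0$, so $L/pL$ is a finitely
generated module over the finite ring $\F_p[[x]]/(f)$. Hence $L$ is free of
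finite rank over $\Z_p$.
\end{proof}

For $s=1$ and $m=p^k$, the proof shows that $M=R^g/R^g\Phi$ with
\begin{equation}\label{Phi}
\Phi=D-xQ,
\end{equation}
where the entries of $Q$ can be taken to have all their coefficients in
$\{0,\dots,m-1\}$. Conversely, for any $Q\in\Mat_g(R)$, the cokernel of
(\ref{Phi}) is a module of degree $m$. Indeed, if $xv=w\Phi$ then $w(0)D=0$, so
$w=xw'$ and $v=w'\Phi$. Thus $x$ is injective on the cokernel, and the other
conditions are clear.

\begin{example}\label{counter}
Let $m=4$, $\alpha=(1,2)(3,4)$ and $\beta=(e,e,\alpha,\alpha)(1,3)(2,4)$. Then
$\alpha\beta=\beta\alpha$ and $\beta^2=(\alpha,\alpha,\alpha,\alpha)$. So
$A=\langle\alpha,\beta\rangle$ is a transitive state-closed abelian group of
exponent $4$, whereas $P(A)$ has exponent $2$. Thus the exponent bound in item
(i), and item (iii), of \cite[Theorem 2]{BS} do not hold as stated. We do not
use them.
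\end{example}

\section{Counting torsion-free closures}

Let $L=\Z_p^d$ and $K=\GL_d(\Z_p)$, and let $\mu$ be the Haar measure on
$\GL_d(\Q_p)$ with $\mu(K)=1$. The \textit{slopes} $\lambda_1,\dots,\lambda_d$
of a matrix are the $p$-adic valuations of its eigenvalues. The torsion-free
modules of degree $p^k$ and rank $d$ are the pairs $(L,x)$, where
$x\in\Mat_d(\Z_p)$ has positive slopes with sum $k$.

For such an $x$ and $n\geq1$, let $[x]_n$ be the set of all $y\in\GL_d(\Q_p)$
for which there exists $g\in K$ with $y^iL=gx^iL$ for $0\leq i\leq n$. Define
$[x]$ in the same way, using all $i\geq0$. If $y\in[x]$ then $y^i\in Kx^iK$ for
all $i$. The spectral radius formula, applied to the exterior powers, shows that
$y$ has the same slopes as $x$.

By Lemma \ref{dict}, the sets $[x]$ correspond bijectively to the conjugacy
classes which we wish to count. Any isomorphism between two finite quotients of
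$L$ lifts to an element of $K$. Hence two modules $(L,x)$ and $(L,y)$ are
conjugate on level $n$ if and only if $y\in[x]_n$.

\subsection{The measure of a conjugacy class}

Define
\[
\scl(x)=p^{\sum_{i<j}|\lambda_i-\lambda_j|}.
\]
This is the scale of $x$ in the sense of Willis, as computed in \cite{Gl}; we
shall not need that fact.

\begin{proposition}\label{mass}
We have $[x]_n=[x]$ for all $n\geq d^2$, and $\mu([x])=\scl(x)$.
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{perturb} with $U=K$, so that the cosets of $K$ are
the lattices in $\Q_p^d$. The set $[x]_n$ is the disjoint union of the sets
$gxK_{n-1}g^{-1}$ for $g\in K/K_n$. As $\mu$ is bi-invariant,
\begin{equation}\label{iota}
\mu([x]_n)=[K:K_n]\,\mu(K_{n-1})=\iota_n.
\end{equation}
By Lemma \ref{perturb}, it suffices to show that $\iota_{n+1}=\scl(x)$ for all
$n\geq d^2-1$.

Let $W=\Mat_d(\Q_p)$ and $E=\Mat_d(\Z_p)$. Let $\xi(w)=xwx^{-1}$ and
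$\eta=\xi^{-1}$. Then $K_n$ is the group of units of the ring
\[
E_n=\{w\in W\mid\eta^iw\in E\text{ for }0\leq i\leq n\}.
\]
The slopes of $\xi$ are the differences $\lambda_i-\lambda_j$. Decompose
$W=W'\oplus W''$ into $\xi$-invariant subspaces, where $\xi$ has positive slopes
on $W'$ and non-positive slopes on $W''$. Their dimensions $a,b$ satisfy
$a+b=d^2$ and $b\geq1$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\xi^a\in\sum_{0\leq j<a}p\Z_p\xi^j\ \text{ on }W',\qquad
\eta^b\in\sum_{0\leq j<b}\Z_p\eta^j\ \text{ on }W''.
\end{equation}

(1) We claim that $E_n=(E_n\cap W')\oplus(E_n\cap W'')$. Suppose that
$w'+w''\in E_n$ with $w'\in W'$, $w''\in W''$ and $w'\notin E_n$. Let $c\geq1$
be least such that $v'=p^cw'$ lies in $E_n$, and put $v''=p^cw''$. Then
$v'+v''\in pE_n$. For $0\leq i\leq n-a$, (\ref{CH}) gives
$\eta^iv'=\xi^a\eta^{i+a}v'\in pE$. Since $n-a\geq b-1$, it follows that
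$\eta^iv''\in pE$ for $0\leq i<b$, and hence for all $i\geq0$ by (\ref{CH}).
Thus $v''\in pE_n$ and $v'\in pE_n$, against the choice of $c$.

(2) Define the lattices
\[
E'=\{w\in W'\mid\xi^iw\in E\ \ \forall i\geq0\},\qquad
E''=\{w\in W''\mid\eta^iw\in E\ \ \forall i\geq0\}.
\]
By (1) and (\ref{CH}), $E_n=\xi^nE'\oplus E''$, and likewise for $n+1$. Hence
\[
[E_n:E_{n+1}]=[E':\xi E']=\scl(x).
\]
Also $\xi^nE'\subseteq pE$, because $n\geq a$. So $E_n$ and $E_{n+1}$ have the
same image in $E/pE$. An element of either ring is a unit exactly when its
determinant is non-zero modulo $p$. The units therefore occupy the same
proportion of the additive volume of the two rings. Since additive volume
restricts to a Haar measure on $K$, we obtain
$\iota_{n+1}=[E_n:E_{n+1}]=\scl(x)$.
\end{proof}

\subsection{Matrices with given slopes}

We record a multiset of slopes as $\nu=((k_1,d_1),\dots,(k_r,d_r))$, where
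$k_1/d_1>\dots>k_r/d_r\geq0$ and the slope $k_i/d_i$ has multiplicity $d_i$. The
$k_i$ are integers. Let $X(\nu)$ be the open set of integral matrices with these
slopes. When $r=1$ we write $X(k,d)$.

The next lemma is an instance of Harish-Chandra's descent formula. Dyck paths
occur in related integrals in \cite{Kr} and \cite{KT}. We give direct proofs of
what we need.

\begin{lemma}\label{descent}
$\mu(X(\nu))=p^{\sum_{i<j}k_id_j}\prod_i\mu(X(k_i,d_i))$.
\end{lemma}

\begin{proof}
Let $\vol$ be the additive Haar measure for which the integral matrices have
volume $1$, and let $\gamma_d=\vol(K)=\prod_{1\leq i\leq d}(1-p^{-i})$. On
matrices whose determinant has valuation $k$ we have $\mu=p^{kd}\vol/\gamma_d$.

Suppose $r\geq2$. Put $(k',d')=(k_1,d_1)$, and let $\nu''$ be the rest of $\nu$,
with sum $(k'',d'')$. Each $x\in X(\nu)$ has a unique invariant subspace $V$ of
dimension $d'$ with slope $k'/d'$. The reduction of $V\cap L$ modulo $p$ is one
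of the $p^{d'd''}\gamma_d/(\gamma_{d'}\gamma_{d''})$ subspaces of dimension $d'$
in $\F_p^d$, and $K$ permutes these transitively. Those $x$ for which it is
spanned by the first $d'$ basis vectors are uniquely of the form
\[
x=\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}
\begin{pmatrix}x'&z\\0&x''\end{pmatrix}
\begin{pmatrix}1&0\\ -\tau&1\end{pmatrix},
\]
where $x'\in X(k',d')$, $x''\in X(\nu'')$, $z$ is integral and $\tau$ is
divisible by $p$.

After conjugation by the unipotent factor, the differential of this
parametrization is block triangular. Its only non-identity diagonal block is
$\dot\tau\mapsto\dot\tau x'-x''\dot\tau$. The eigenvalues of this block are the
differences between an eigenvalue of $x'$ and one of $x''$, and the latter has
the smaller valuation. So the Jacobian has absolute value $p^{-k''d'}$. As
$\tau$ ranges over a set of volume $p^{-d'd''}$, the change of variables formula
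gives
\[
\vol X(\nu)=\frac{\gamma_d}{\gamma_{d'}\gamma_{d''}}\,p^{-k''d'}
\vol X(k',d')\,\vol X(\nu'').
\]
That is, $\mu(X(\nu))=p^{k'd''}\mu(X(k',d'))\mu(X(\nu''))$, and we conclude by
induction on $r$.
\end{proof}

\begin{lemma}\label{dyck}
$\mu(X(k,d))=C_{k,d}(p)$ for all $k\geq0$ and $d\geq1$.
\end{lemma}

\begin{proof}
The sum of the $\mu(X(\nu))$, over all $\nu$ with sum $(k,d)$, is the number of
sublattices of index $p^k$ in $L$. By the Hermite normal form, this number is
\[
\sum_{a_1+\dots+a_d=k}p^{\sum(d-i)a_i}=\sum_\pi p^{\area(\pi)},
\]
where $\pi$ runs over all east-north paths from $(0,0)$ to $(d,k)$ which begin
with an east step. Here $a_i$ is the number of north steps directly after the
$i$-th east step.

Cut $\pi$ at the vertices of its least concave majorant. This expresses $\pi$
uniquely as a concatenation of $(k_i,d_i)$-Dyck paths $\pi_i$ with
$k_1/d_1>\dots>k_r/d_r\geq0$, and every such concatenation occurs. Moreover,
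$\area(\pi)=\sum\area(\pi_i)+\sum_{i<j}k_id_j$. By Lemma \ref{descent},
\[
\sum_\nu p^{\sum_{i<j}k_id_j}\prod_i\mu(X(k_i,d_i))
=\sum_\nu p^{\sum_{i<j}k_id_j}\prod_iC_{k_i,d_i}(p).
\]
The terms with $r\geq2$ agree by induction on $d$. Hence so do the terms with
$r=1$.
\end{proof}

Theorem \ref{B} follows from the next result on summing over $\nu$.

\begin{theorem}\label{refined}
Let $\nu$ have positive slopes and sum $(k,d)$. The torsion-free closures of
degree $p^k$ on which $x$ has slopes $\nu$ form exactly
\[
p^{\sum_{i<j}k_jd_i}\prod_iC_{k_i,d_i}(p)
\]
conjugacy classes.
\end{theorem}

\begin{proof}
The set $X(\nu)$ is partitioned into the classes $[x]$. By Proposition
\ref{mass}, each of them has measure $p^{\sum_{i<j}(k_id_j-k_jd_i)}$. Divide the
value of $\mu(X(\nu))$ given by Lemmas \ref{descent} and \ref{dyck} by this
number.
\end{proof}

\begin{corollary}\label{growth}
We have $c_{k,d}=c_{d,k}$. With
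$\delta=\frac12\left((k-1)(d-1)+\gcd(k,d)-1\right)$,
\[
p^{\delta}\leq c_{k,d}(p)\leq\binom{k+d-2}{k-1}p^{\delta}.
\]
\end{corollary}

\begin{proof}
Reflection of paths gives $C_{k,d}=C_{d,k}$, and for $i<j$ we have
$k_jd_i=\min(k_id_j,k_jd_i)$. This proves the symmetry. Each monomial in
(\ref{poly}) is $q^{\area(\pi)}$, where $\pi$ is the $(k,d)$-Dyck path obtained
by concatenating the pieces in order of increasing slope. The largest possible
area is $\sum_{0\leq i<d}\lfloor ik/d\rfloor=\delta$, and it occurs for $r=1$.
Concatenating in decreasing order instead, we see that $c_{k,d}(1)$ counts the
paths which begin with an east step and end with a north step.
\end{proof}

Thus, for fixed $k\geq2$, the number of classes grows exponentially with the
rank.

\begin{example}\label{level}
Let $a\geq2$, $b=a+1$ and $d=a+b$. Take a basis $e_i$ ($i\in\Z/a\Z$), $f_i$
($i\in\Z/b\Z$) of $\Q_p^d$, and let $u$ increase all indices by $1$. Let $x=pu$,
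acting on the lattice $L$ spanned by $e_0$, $pf_0$ and the $pe_i,f_i$ with
$i\neq0$. Then $x^2L\subseteq pL$ and $\scl(x)=1$.

Put $n=ab-1$. The transvection $e_n\mapsto e_n+f_n$ stabilizes $x^iL$ unless
$i\equiv n$ modulo both $a$ and $b$. So it lies in $K_{n-1}\setminus K_n$, and
(\ref{iota}) gives $\mu([x]_n)>\mu([x])$. Each $y\in[x]_n$ satisfies
$y^2L\subseteq pL$ and so defines a module. Hence there are torsion-free closures
of rank $d$ which are conjugate on level $(d^2-5)/4$ and yet are not conjugate.
\end{example}

\section{Conjugacy in the presence of torsion}

Let $M$ be a module of degree $p^k$. Put $T=\tor(M)=M[p^k]$ and $L=M/T$. Since
$M[p^i]\cap xM=xM[p^i]$, the invariant of Theorem \ref{C} is
\[
t_M(p^i)=[M[p^i]:xM[p^i]].
\]
We first show that small changes in the presentation do not change the conjugacy
class, provided they preserve this invariant.

\begin{proposition}\label{local}
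Let $\Phi_n$ and $\Phi$ be matrices of the form (\ref{Phi}), with the same $D$,
such that $\Phi_n\to\Phi$ in the $x$-adic topology. Suppose that all their
cokernels have the same invariant $t$. Then, for large $n$, the cokernel $M'$ of
$\Phi_n$ is filtered isomorphic to the cokernel $M$ of $\Phi$.
\end{proposition}

\begin{proof}
Let $d$ be the rank of $L$. We have $\Phi_n\equiv\Phi$ modulo $x^N$, where $N$
tends to infinity with $n$. The identity of $R^g$ induces an $R$-isomorphism
$\theta:M/x^NM\to M'/x^NM'$. Put $\overline M=M/p^kM$. As $T\cap p^kM=0$, the
module $M$ is the fibre product of $L$ and $\overline M$ over $L/p^kL$. The same
holds for $M'$. We compare the two factors in turn.

\textbf{Step 1.} Let $S=(\Z/p^k\Z)((x))$, a local ring whose ideals are the
$p^iS$. The cokernel of $\Phi$ over $S$ is $\overline M[1/x]$. This equals
$T[1/x]$, since $x$ is nilpotent on $L/p^kL$. Each $M[p^i]/M[p^{i-1}]$ is a free
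$\F_p[[x]]$-module, so $M[p^i][1/x]$ has length $\log_pt(p^i)$ over $S$. These
lengths determine $T[1/x]$. Therefore $\Phi_n$ and $\Phi$ have the same Smith
normal form over $S$.

We claim that, for any convergent sequence $\Phi_n\to\Phi$ of square matrices
over $S$ with the same Smith form, $\Phi_n=a_n\Phi b_n$ for large $n$, where
$a_n,b_n\to1$. We use induction on $k$, the case $k=0$ being trivial. After fixed
changes of bases, $\Phi=\mathrm{diag}(1_r,p\Psi)$. The upper left $r\times r$
block of $\Phi_n$ tends to $1_r$. So row and column operations tending to the
identity bring $\Phi_n$ to the form $\mathrm{diag}(1_r,\Theta_n)$, with
$\Theta_n\to p\Psi$. Comparing ranks modulo $p$, we get $\Theta_n=p\Psi_n$. Over
$S/p^{k-1}S$ the matrices $\Psi_n$ tend to $\Psi$ and have the same Smith form as
$\Psi$. Apply the inductive hypothesis, and lift the resulting matrices to
matrices over $S$ which tend to $1$. This proves the claim.

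For large $n$, the matrices $a_n,b_n$ are invertible over $(\Z/p^k\Z)[[x]]$ and
congruent to $1$ modulo $x^{dk}$. Then $b_n$ induces an $R$-isomorphism
$\psi:\overline M\to\overline{M'}$ which agrees with $\theta$ modulo
$(p^k,x^{dk})$.

\textbf{Step 2.} Put $N'=N-dk$. If $l\in L$ and $p^kl\in x^NL$, then
$l\in x^{N'}L$, because $x^{dk}L\subseteq p^kL$. As $p^kT'=0$, it follows that
$\theta^{-1}$ maps the image of $T'$ in $M'/x^{N'}M'$ into the image of $T$ in
$M/x^{N'}M$. Both images have order $t(p^k)^{N'}$. So $\theta$ induces an
$R$-isomorphism $L/x^{N'}L\to L'/x^{N'}L'$.

Let $c\geq k$ be any fixed integer. For large $n$, Lemma \ref{rank} shows that
$L'$ has rank $d$, and $\theta$ induces an $R$-isomorphism
$L/p^cL\to L'/p^cL'$. Lift it to a $\Z_p$-isomorphism $\varphi:L\to L'$. The
operator $y=\varphi^{-1}x\varphi$ on $L$ is congruent to $x$ modulo $p^c$. The
maps $\varphi$ and $\psi$ induce the same map $L/p^kL\to L'/p^kL'$, namely the
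one induced by $\theta$. Hence $(\varphi,\psi)$ identifies $M'$ with the group
$M\subseteq L\times\overline M$, equipped with the operator $(y,x)$.

\textbf{Step 3.} If $d=0$ we are done. Otherwise, let $U$ be the group of
automorphisms of $L$ which are trivial modulo $p^k$. For $u\in U$, the map
$(u,1)$ is an automorphism of the group $M$. If $c$ was chosen large enough, then
Lemma \ref{perturb} gives $h,u_j\in U$ with $y^j=hx^ju_j$ for all $j\geq0$.
Therefore
\[
(y,x)^jM=(h,1)(x,x)^j(u_j,1)M=(h,1)\,x^jM,
\]
and $(h,1)$ is the required filtered isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) The conditions are clearly necessary. Suppose that no $N$ makes them
sufficient for $M=A^{\ast}$. Then for each $n\geq1$ there is a closure $M^{(n)}$,
not conjugate to $M$, which has the same invariant $t$ and is conjugate to $M$ on
level $n$.

Present the $M^{(n)}$ by matrices $\Phi_n$ as in (\ref{Phi}), with the same $D$
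and with the coefficients of $Q$ in $\{0,\dots,m-1\}$. These matrices form an
$x$-adically compact set, so a subsequence converges to some $\Phi$. The cokernel
of $\Phi$ is conjugate to $M$ on every level. It is therefore conjugate to $M$,
and has the same invariant $t$. This contradicts Proposition \ref{local}.

Each class is thus specified by an integer $N$, the function $t$ and a finite
permutation group. So there are countably many classes.

(2) Let $M\cong\Z_p^d$, and let $M'$ be conjugate to $M$ on level $d^2+1$. By
Lemma \ref{rank}, $M'\cong\Z_p^d$. By Proposition \ref{mass}, $M'$ is conjugate
to $M$.

Now let $M$ have torsion, and let $\Phi$ present it. A characteristic polynomial
over the domain $\F_p[[x]]$ has finitely many roots. So
$\det(\Phi-x^N1_g)\notin pR$ for all large $N$. For the cokernel $M'$ of
$\Phi-x^N1_g$, the quotient $M'/pM'$ is then finite, and $M'$ is torsion-free by
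Lemma \ref{rank}. Hence $M'$ is conjugate to $M$ on level $N$, but is not
conjugate to $M$.
\end{proof}

The following example shows that transitivity is needed.

\begin{example}\label{continuum}
Let $m=3$, $Y_1=\{1,2\}$ and $Y_2=\{3\}$. For a set $J$ of positive integers, the
recursion
\[
\alpha=(e,\gamma,e)(1,2),\qquad\gamma=\prod_{j\in J}x_2^j\alpha
\]
defines $\alpha$ level by level. Let $G_J$ be the closed group generated by all
the $w\alpha$, where $w$ is a word in $x_1,x_2$. It is state-closed. The
commutator of two generators is trivial on $Y$, and its first-level states lie in
$[G_J,G_J]$. By induction $G_J$ is abelian on every level, and so it is abelian.
Each generator is supported over a single $Y_i$, whence $G_J=G_J^{\ast}$.

The orbits of $G_J$ on the levels are the sets
$Y_{i_1}\times\dots\times Y_{i_n}$. A conjugation from $G_J$ to $G_{J'}$
preserves each of them, since it preserves the sizes of an orbit and of its
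projections. The group induced on $Y_1\times Y_2^j\times Y_1$ is regular of order
$4$. As $\alpha^2=(\gamma,\gamma,e)$, it is cyclic if and only if $j\in J$. So
the $G_J$ are $2^{\aleph_0}$ pairwise non-conjugate groups.
\end{example}

\section{Isomorphism versus conjugacy}

\subsection{The degrees $p$ and $p^2$}

We use the convention $x^{\infty}=0$. By (\ref{Phi}), a module of degree $p$ has
the form $R/(p-x^du)$, where $1\leq d\leq\infty$ and $u$ is a unit. As a group it
is $\Z_p^d$ if $d<\infty$, and $\F_p[[x]]$ if $d=\infty$. Since $c_{1,d}=1$,
there is one conjugacy class for each $d$, as in \cite{BS}.

For $1\leq d\leq\infty$ and $0\leq j\leq d$, define the $R$-module
\[
M(d,j)=\langle a,b\mid pa=0,\ pb=x^db+x^ja\rangle.
\]
It is an extension of $R/(p-x^d)$ by $Ra\cong\F_p[[x]]$, and so it is a module of
degree $p^2$.

\begin{proposition}\label{square}
A module $M$ of degree $p^2$ with non-zero torsion is filtered isomorphic to
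exactly one $M(d,j)$.
\end{proposition}

\begin{proof}
The submodule $M[p]$ is free of rank $1$ or $2$ over $\F_p[[x]]$, and $x$ is
injective on $M/M[p]$. If the rank is $2$, then $M=M[p]\cong M(\infty,\infty)$.

Otherwise $M/M[p]$ has degree $p$. So $M$ has generators $a,b$ with defining
relations $pa=0$ and $(p-x^du)b=fa$, where $u$ is a unit and $f\in\F_p[[x]]$.
Adding a multiple of $a$ to $b$ changes $f$ by an arbitrary multiple of $x^d$.
After rescaling $a$, we may therefore assume that $f=x^j$ with $j\leq d$. If
$d=\infty$ we are done.

If $d<\infty$, put $u_n=u^{\lfloor n/d\rfloor}$ for $n\geq0$ and $u_n=1$ for
$n<0$. Consider the continuous $\Z_p$-linear map of the free module
$Ra\oplus Rb$ defined by
\[
x^na\mapsto x^nu_{n-j}a,\qquad x^nb\mapsto x^nu_nb.
\]
It is a filtered automorphism. It sends $px^na$ to $px^nu_{n-j}a$, and
\[
x^n(pb-x^db-x^ja)\mapsto x^nu_n(pb-x^dub-x^ja).
\]
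So it maps the relation module of $M(d,j)$ onto that of $M$, and induces a
filtered isomorphism.

For uniqueness, note that $d=\infty$ exactly when $M(d,j)$ is a torsion group,
and that otherwise $d$ is its torsion-free rank. Also,
$j=\sup\{n\mid pM(d,j)\subseteq x^nM(d,j)\}$.
\end{proof}

Together with Theorem \ref{B}, this accounts for all closures of cube-free
degree.

\subsection{Proof of Theorem \ref{D}}

(1) In degree $p$ the group determines the class, as we have just seen. For
$k\geq2$, Corollary \ref{growth} gives $c_{k,2}(p)\geq p$, so that there are
non-conjugate closures of degree $p^k$ isomorphic to $\Z_p^2$.

(2) In degree $p^2$ and for each finite $d\geq1$, there are $c_{2,d}(p)$
torsion-free classes of rank $d$, and $d+1$ classes with torsion and of
torsion-free rank $d$. The remaining classes are the torsion groups
$M(\infty,j)$. These are pairwise non-isomorphic, since $M(\infty,\infty)$ has
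exponent $p$ and
\[
M(\infty,j)\cong(\Z/p\Z)^j\times(\Z/p^2\Z)^{\mathbb{N}}\qquad(j<\infty).
\]
For $k\geq3$, the modules $M(\infty,j)\oplus\F_p[[x]]^{k-2}$ with $j<\infty$ have
degree $p^k$. They are all isomorphic to
$(\Z/p\Z)^{\mathbb{N}}\times(\Z/p^2\Z)^{\mathbb{N}}$. No two are conjugate,
because $j$ is the largest $n$ with $pM\subseteq x^nM$.

(3) We use the classical encoding of matrices by systems of subspaces; compare
\cite{GP}. Given $F_1,F_2\in\Mat_n(\F_p)$, define subspaces of
$W_0=\F_p^n\oplus\F_p^n$ as follows: $W_1$ and $W_2$ are the two summands, $W_3$
is the diagonal, and $W_4,W_5$ are the graphs of $F_1,F_2$. Let $L_j$ be the
preimage of $W_j$ in $L_0=\Z_p^{2n}$, and read indices modulo $6$. Put
\[
M=L_0\oplus\dots\oplus L_5,\qquad x(v_0,\dots,v_5)=p(v_1,\dots,v_5,v_0).
\]
Then $xM\subseteq pL_0^6\subseteq M$ and $x^6=p^6$, so $M$ is a module of degree
$p^{12n}$. Moreover $p^{-i}x^iM=\bigoplus_jL_{j+i}$. A simultaneous similarity of
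pairs lifts to $\GL_{2n}(\Z_p)$ and gives a filtered isomorphism.

Conversely, a filtered isomorphism extends $\Q_p$-linearly, and it respects the
lattices $p^{-i}x^iM$ and their sum $L_0^6$. Modulo $p$, it gives an isomorphism
between the systems of six subspaces
\[
\mathcal{V}=\bigoplus_{0\leq j\leq5}\mathcal{V}_j,\qquad
\mathcal{V}_j=(W_0;\,W_j,W_{j+1},\dots,W_{j+5}),
\]
attached to the two pairs.

Now $W_2$ is a complement of each of $W_1,W_3,W_4,W_5$, and $W_1$ is a complement
of $W_3$. Hence, in any direct summand of $\mathcal{V}_j$, the parts of
$W_1,\dots,W_5$ have half the total dimension. By the Krull--Schmidt theorem,
$\mathcal{V}_0$ is therefore determined by $\mathcal{V}$: it is the sum of those
indecomposable summands in which the first listed subspace is the whole space.
Finally, an isomorphism between the two systems $\mathcal{V}_0$ preserves
$W_1,W_2,W_3$, so it has the form $\mathrm{diag}(h,h)$. Then $h$ conjugates one
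pair to the other. \qed

\begin{thebibliography}{99}

\bibitem{BaS} L. Bartholdi and S. N. Sidki, \textit{Self-similar products of
groups}, arXiv:1805.04732.

\bibitem{BS} A. M. Brunner and S. N. Sidki, \textit{Abelian state-closed
subgroups of automorphisms of $m$-ary trees}, Groups Geom. Dyn. \textbf{4}
(2010), 455--472; arXiv:0906.3450.

\bibitem{DSS} A. C. Dantas, T. M. G. Santos and S. N. Sidki, \textit{Self-similar
abelian groups and their centralizers}, Groups Geom. Dyn. \textbf{17} (2023),
577--599.

\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, \textit{Problems of linear
algebra and classification of quadruples of subspaces in a finite-dimensional
vector space}, Colloq. Math. Soc. J\'anos Bolyai \textbf{5} (1972), 163--237.

\bibitem{Gl} H. Gl\"ockner, \textit{Scale functions on $p$-adic Lie groups},
Manuscripta Math. \textbf{97} (1998), 205--215.

\bibitem{GW} H. Gl\"ockner and G. A. Willis, \textit{Decompositions of locally
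compact contraction groups, series and extensions}, arXiv:1804.01267.

\bibitem{KT} O. Kivinen and C.-C. Tsai, \textit{Shalika germs for tamely ramified
elements in $GL_n$}, arXiv:2209.02509.

\bibitem{Kr} A. Kret, \textit{Combinatorics of the basic stratum},
arXiv:1211.3323.

\bibitem{Mo} R. G. M\"oller, \textit{Structure theory of totally disconnected
locally compact groups via graphs and permutations}, Canad. J. Math. \textbf{54}
(2002), 795--827.

\bibitem{NS} V. Nekrashevych and S. Sidki, \textit{Automorphisms of the binary
tree: state-closed subgroups and dynamics of $1/2$-endomorphisms}, London Math.
Soc. Lecture Note Ser. \textbf{311} (2004), 375--404.

\bibitem{Ro} D. J. S. Robinson, \textit{A course in the theory of groups}, 2nd
ed., Springer, 1996.

\bibitem{W1} G. A. Willis, \textit{The structure of totally disconnected, locally
compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

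\bibitem{W2} G. A. Willis, \textit{Scale groups}, arXiv:2008.05220.

\end{thebibliography}

\end{document}
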